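# Aravind's conjecture on induced rainbow paths is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aravind conjectured that every properly coloured triangle-free graph of chromatic number $k$ contains an induced rainbow path on $k$ vertices. We disprove this for every $k\ge5$, using graphs of girth $k-1$. Both the range of $k$ and the girth are best possible. Adapting the blow-up principle of Matoušek and Šámal, we then show that the conjecture fails by a power: the longest induced rainbow path can have $O(k^{0.862})$ vertices. We also disprove the conjectured extension to $K_r$-free graphs for every $r$. Finally, we improve the general lower bound from $(\log k)^{1/2-o(1)}$ to $\frac13\log_2k$.

## 1. Introduction

A *coloured graph* is a graph $G$ with a proper vertex colouring $\varphi$, not necessarily optimal. A path is *rainbow* if its vertices have distinct colours. Let $\lambda(G)$ be the largest number of vertices in an induced rainbow path of $G$. Let $f_r(k)$ be the minimum of $\lambda(G)$ over finite coloured $K_r$-free graphs with $\chi(G)=k$.

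Every coloured graph has a rainbow path on $\chi(G)$ vertices, by the Gallai–Roy theorem. Every triangle-free graph has an induced path on $\chi(G)$ vertices, by a theorem of Gyárfás [6]. Aravind proposed a common strengthening; see [3], [11] and [12, Conjecture 4.2].

**Conjecture A.** Every coloured triangle-free graph satisfies $\lambda(G)\ge\chi(G)$.

Aravind, Cambie, Cames van Batenburg, de Joannis de Verclos, Kang and Patel [1] extended it as follows.

**Conjecture B.** For every $r\ge3$, we have $f_r(k)\ge k^{1/(r-2)}$.

### Previous results

- Babu, Basavaraju, Chandran and Francis [3] proved Conjecture A when the girth is at least $\chi(G)$. In particular, it holds when $\chi(G)\le4$. They singled out as open the case $\chi(G)=5$, and the case where the girth is at least a constant fraction of $\chi(G)$.
- For girth at least five, Basavaraju, Chandran, Francis and Murali [4] proved $\lambda=\Omega(\sqrt\chi)$, improving on Gyárfás and Sárközy [7].
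- Scott and Seymour [11] proved that $f_r(k)\to\infty$ for each fixed $r$. They doubted Conjecture A but found no counterexample.
- The best previous general bound is $f_3(k)\ge(\log k)^{1/2-o(1)}$, due to Aravind, Gupta and Mathew [2].

### New results

**Theorem 1.** For every $k\ge5$ there is a finite coloured graph with chromatic number $k$, girth $k-1$, and no induced rainbow path on $k$ vertices.

Together with [3], this shows that Conjecture A holds for chromatic number $k$ if and only if $k\le4$. It also shows that the girth hypothesis in [3] is sharp for every $k\ge5$.

**Theorem 2.** For every $k\ge1$,
$$f_3(k)\le 6\,k^{\log_54},\qquad\text{where }\log_54=0.8613\ldots$$
More generally, for every $r\ge3$,
$$f_r(k)\le(8r-18)\,k^{1/(r-3+\log_45)}.$$

Since $\log_45>1$, Conjecture B is false for every $r\ge3$, even up to a constant factor.

**Theorem 3.** Let $r\ge2$ and $s\ge1$. Every finite coloured $K_r$-free graph with $\lambda(G)\le s$ satisfies
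$$\chi(G)\le\binom{3s-1}{s-1}^{r-2}.$$
In particular, $f_r(k)\ge\dfrac{\log_2k}{3(r-2)}$ for $r\ge3$.

### Sources of the ideas

Theorem 2 uses the blow-up principle from the work of Matoušek and Šámal on induced trees [9, Lemma 2.2 and Corollary 2.3]. They take a fixed pattern in which an induced tree cannot use all the attachment points. Repeating the pattern recursively turns this constant loss into a power saving.

Our pattern has five parts, and an induced rainbow path can make substantial use of only four. Matoušek and Šámal join their copies by bridges, which cannot raise the chromatic number. We join ours by shift-graph edges, so that the lower bound on the chromatic number multiplies. The idea of colouring a shift graph by its middle coordinate, which makes rainbow paths monotone, appears in [8, 11].

Theorem 1 uses a related pattern and a standard random sparsification (compare [5, 10]). Theorem 3 combines the Gyárfás path argument, an Erdős–Szekeres type recursion, and Scott and Seymour's idea of bounding the number of colours on later neighbours.

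We write $[n]=\{1,\dots,n\}$. For $S\subseteq\mathbb N$, we write $S^{(d)}$ for the set of strictly increasing $d$-tuples from $S$. The next three sections are independent.

## 2. The blow-up: proof of Theorem 2

It is convenient to construct infinite graphs first. A *$K$-scheme* is a coloured graph with vertex set $T\times\mathbb N^{(d)}$, for some $d$ and some set $T$ of size $K$, with the following properties.

- **(S1)** There is $p\in[d]$ such that every vertex $(t,x)$ has colour $x_p$.
- **(S2)** For every infinite $S\subseteq\mathbb N$ and all distinct $t,t'\in T$, some edge joins $\{t\}\times S^{(d)}$ to $\{t'\}\times S^{(d)}$.

We call $t$ the *type* of $(t,x)$.

**Lemma 4.** For $1\le k\le K$, every $K$-scheme has a finite induced subgraph of chromatic number $k$.

*Proof.* Suppose $\psi$ is a proper colouring with fewer than $K$ colours. By the infinite Ramsey theorem, there is an infinite set $S$ such that the vector $(\psi(t,x))_{t\in T}$ is the same for all $x\in S^{(d)}$. Two coordinates of this vector are equal, contradicting (S2).

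By the de Bruijn–Erdős compactness theorem, some finite induced subgraph therefore has chromatic number at least $K$. Delete vertices one at a time until the chromatic number is $k$. ∎

**Lemma 5 (blow-up).** If there is a triangle-free $K$-scheme $G$ with $\lambda(G)\le s$, then there is a triangle-free $5K$-scheme $G'$ with $\lambda(G')\le4s+1$.

*Proof.* Let $T,d,p$ be the parameters of $G$. The vertex set of $G'$ is $([5]\times T)\times\mathbb N^{(d+4)}$. Write a vertex as
$$v=\big((i,t),(a,b,x,c,e)\big),\qquad x\in\mathbb N^{(d)}.$$
Its *level* is $i$. Its *window* is the increasing sequence
$$(v_{-2},v_{-1},v_0,v_1,v_2)=(a,b,x_p,c,e),$$
and its colour is $v_0$. A *block* consists of all vertices with given values of $i,a,b,c,e$.

There are three kinds of edges $uv$.

- **(E0)** The vertices lie in the same block, and their pairs $(t,x)$ are adjacent in $G$.
- **(E1)** The levels $i$ of $u$ and $i'$ of $v$ satisfy $i<i'$ and $(i,i')\ne(2,4)$, and
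$$v_j=u_{j+1}\qquad(-2\le j\le1).$$
- **(E2)** The vertex $u$ has level $2$, the vertex $v$ has level $4$, and
$$v_{-2}=u_0,\qquad v_{-1}\ne u_1,\qquad v_0=u_2.$$

Each block is a coloured copy of an induced subgraph of $G$. In (E1) and (E2) we have $v_0>u_0$. Thus the colouring is proper, and (S1) holds.

**Property (S2).** Let $S$ be infinite. First consider types $(i,t)$ and $(i,t')$ with $t\neq t'$. Let $a<b$ be the two least elements of $S$. Apply (S2) for $G$ to $S\setminus\{a,b\}$, and then take sufficiently large $c<e$ in $S$. This gives an edge (E0).

For types on different levels, choose $n_1<\dots<n_8$ in $S$, with at least $d$ elements of $S$ between consecutive ones. Any five of these numbers form the window of a vertex of any prescribed type whose tuple lies in $S$. For (E1), use the windows $(n_1,\dots,n_5)$ and $(n_2,\dots,n_6)$. For (E2), use
$$(n_1,n_2,n_3,n_4,n_6)\quad\text{and}\quad(n_3,n_5,n_6,n_7,n_8).$$

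**There are no triangles.** A triangle within one level would lie within one block, which is impossible. The neighbours of a vertex on any one other level all have the same colour. Hence no triangle has exactly two vertices on one level.

Suppose $u,v,w$ form a triangle and have strictly increasing levels. If $uv$ and $uw$ are both of kind (E1), then $v_0=u_1=w_0$. If $uw$ and $vw$ are both of kind (E1), then $u_0=w_{-1}=v_0$. Both contradict properness. At most one edge of the triangle is of kind (E2), so $uw$ is of kind (E2) and the other two are of kind (E1). But then $w_{-1}=v_0=u_1$, contrary to (E2).

**Induced rainbow paths are short.** Let $P$ be an induced rainbow path, traversed in either direction. Split it into *segments*, the maximal subpaths lying within one block. Each segment has at most $s$ vertices. The four noncentral window entries are constant along a segment.

Call an edge between consecutive segments a *step*. Label it $\pm1$ if it is of kind (E1) and $\pm2$ if it is of kind (E2), with positive sign when the level rises. A step from $u$ to $v$ with label $\delta$ satisfies
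$$v_0=u_\delta,\qquad v_{-\delta}=u_0,\qquad\text{and, if }|\delta|=1,\quad v_\delta=u_{2\delta}.\tag{1}$$

We claim that consecutive labels never form either of the patterns
$$(\delta,-\delta)\qquad\text{or}\qquad(2\varepsilon,-\varepsilon,-\varepsilon),\quad\varepsilon=\pm1.\tag{2}$$
Let $\gamma$ be the colour of the vertex at which the first step starts. In the first pattern, (1) shows that the next segment has $\gamma$ in window position $-\delta$. The second step therefore arrives at a vertex of colour $\gamma$. In the second pattern, the next two segments have $\gamma$ in positions $-2\varepsilon$ and $-\varepsilon$, respectively. The third step therefore arrives at a vertex of colour $\gamma$. Since $P$ is rainbow, the claim follows.

*Case 1: some step has label $2\varepsilon$, where $\varepsilon=\pm1$.* By (2), the next step, if there is one, goes to level $1$, $3$ or $5$. At level $1$ or $5$, any further step would create the first pattern in (2). At level $3$, the arriving step has label $-\varepsilon$, and a further step with label $\varepsilon$ or $-\varepsilon$ would create one of the two patterns.

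Thus at most one step follows the given step. Reversing $P$ shows that at most one precedes it. So $P$ has at most four segments, and at most $4s$ vertices.

*Case 2: all labels are $\pm1$.* By (2), they are all equal, and we may assume they are $+1$. If there are at most four segments, we are done. Otherwise there are exactly five, on levels $1,2,3,4,5$.

Let $u$ be the last vertex of the second segment. Let $v,v'$ be the first and last vertices of the third, and let $w$ be the first vertex of the fourth. Then
$$w_{-2}=v'_{-1}=v_{-1}=u_0,\qquad w_0=v'_1=v_1=u_2.$$
If $v\ne v'$, then also
$$w_{-1}=v'_0\ne v_0=u_1,$$
because $P$ is rainbow. In that case $uw$ is an edge (E2), contradicting that $P$ is induced. So the third segment is a single vertex, and $P$ has at most $4s+1$ vertices. ∎

For larger clique number we use one more operation.

**Lemma 6.** Let $G$ be a $K$-scheme with finite clique number and $\lambda(G)\le s$. For every $m\ge1$ there is an $mK$-scheme $G'$ with
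$$\omega(G')\le\omega(G)+1,\qquad\lambda(G')\le s+2(m-1).$$

*Proof.* The vertices are $((i,t),(x,z))$, where $i\in[m]$, $t\in T$ and $(x,z)\in\mathbb N^{(d+1)}$. Such a vertex has level $i$ and colour $x_p$, and belongs to the block $(i,z)$.

Within each block, copy the edges of $G$. In addition, join every vertex of the block $(i,z)$ to every vertex of colour $z$ and level greater than $i$. The colouring is proper because $x_p<z$.

For two types on the same level, (S2) follows from (S2) for $G$ by taking $z\in S$ large. For types on different levels, choose $x,y\in S^{(d)}$ with $y$ entirely above $x$. Use the tuple $(x,y_p)$ on the lower level, and $(y,z')$ with large $z'\in S$ on the higher level.

The lowest-level vertices of a clique lie in one block $(i,z)$. All its other vertices have colour $z$, so there is at most one of them. Hence $\omega(G')\le\omega(G)+1$.

Split an induced rainbow path into segments as before. No segment lies between two segments of higher level, since its two neighbours on the path would have the same colour. So the levels of the segments strictly rise and then strictly fall, and there are at most $2m-1$ segments.

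Every segment except the highest has a higher-level neighbour on the path. That neighbour is adjacent to the entire block, so the segment is a single vertex. The highest segment has at most $s$ vertices. ∎

*Proof of Theorem 2.* The edgeless graph on $\{1\}\times\mathbb N^{(1)}$ is a $1$-scheme with $\lambda=1$. Applying Lemma 5 $h$ times gives a triangle-free $5^h$-scheme with
$$\lambda\le\frac{4^{h+1}-1}{3}.$$
Now apply Lemma 6 $r-3$ times, with $m=4^h$. Put $D=5\cdot4^{r-3}$. We obtain a $K_r$-free $D^h$-scheme with
$$\lambda\le\left(\tfrac43+2(r-3)\right)4^h.$$
Take $h=\lceil\log_Dk\rceil$. Then $4^h\le4k^{1/(r-3+\log_45)}$, and $4\left(\frac43+2(r-3)\right)<8r-18$. Lemma 4 completes the proof. ∎

## 3. The exact threshold: proof of Theorem 1

Put $q=k-1\ge4$. We start with a cycle that cannot be coloured from certain lists. We then enforce those lists without creating a long induced rainbow path.

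### 3.1 A cycle with tails

Let $F$ be the $q$-cycle
$$z_1z_2\cdots z_{q-2}\,z_*\,z_{q-1}z_1.$$
Give $z_i$ colour $i$, and give $z_*$ colour $q-\frac32$.

Form a coloured graph $F^+$ by attaching two pendant paths, called *tails*, to each vertex of $F$. The table gives their colours, read away from the cycle. If the lower and upper tails at $z$ have $a(z)$ and $b(z)$ vertices, define
$$L(z)=\{a(z)+1,\dots,q-b(z)\}.$$

| Vertex $z$ | Lower tail | Upper tail | $L(z)$ |
|---|---|---|---|
| $z_1$ | empty | $2,\dots,q$ | $\{1\}$ |
| $z_i$, $2\le i\le q-2$ | $i-1,\dots,2$ (empty if $i=2$) | $i+1,\dots,q$ | $\{i-1,i\}$ |
| $z_*$ | $q-2,\dots,2$ | $q-1$ | $\{q-2,q-1\}$ |
| $z_{q-1}$ | $q-2,\dots,1$ | $q$ | $\{q-1\}$ |

**Lemma 7.** The cycle $F$ has no proper colouring from the lists $L$. Moreover, $\lambda(F^+)\le q$.

*Proof.* A proper list colouring must assign $i$ to each $z_i$. This leaves no value for $z_*$.

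The graph $F^+$ uses $q+1$ colours. Suppose an induced rainbow path $P$ uses all of them. Then $P$ contains $z_*$. Every vertex of colour $q$ is a leaf, so we may assume $P$ starts at one.

First suppose this leaf is on the upper tail of $z_i$, where $i\le q-2$. The first three colours of $P$ are $q,q-1,q-2$, and its second vertex is not adjacent to $z_*$. Every neighbour of $z_*$ has colour $q-1$ or $q-2$. Thus the only possible neighbour of $z_*$ on $P$ is the third vertex. So $z_*$ is the fourth and last vertex of $P$, contradicting $q+1\ge5$.

Otherwise the second vertex of $P$ is $z_{q-1}$. Since $P$ is induced and contains $z_*$, its third vertex is $z_*$. Then $P$ contains neither $z_1$ nor any vertex of the lower tail of $z_{q-1}$. It therefore misses colour $1$, a contradiction. ∎

### 3.2 Enforcing the lists

Let $Q$ be the graph on a long finite interval of integers in which $t,t'$ are adjacent when $0<|t-t'|<q$. Let $\ell(t)\in[q]$ be the residue of $t$ modulo $q$. Any $q$ consecutive vertices form a clique, so $\ell$ is the only proper $q$-colouring of $Q$, up to renaming colours.

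For each $z\in V(F)$, choose a set $Q_z$ of $q$ consecutive vertices of $Q$. Make the interval long enough, and choose these sets, so that they are pairwise at distance at least $q$ in $Q$.

For each $z$, also choose a strictly increasing real sequence $(w^z_j)_{|j|\le q+1}$ such that:

- $w^z_0$ is the colour of $z$;
- $w^z_{-1},\dots,w^z_{-a(z)}$ are the colours of its lower tail;
- $w^z_1,\dots,w^z_{b(z)}$ are the colours of its upper tail.

Let $\Gamma$ be the finite set of all these numbers. By Ramsey's theorem, choose $n$ so that every colouring of $[n]^{(2q+1)}$ with $q^{|V(Q)|}$ colours is constant on $S^{(2q+1)}$ for some set $S$ of size $|\Gamma|$.

We define a coloured graph $G_0$ with two kinds of vertices.

**Palette vertices.** These are the pairs $(t,x)$ with $t\in V(Q)$ and $x=(x_{-q},\dots,x_q)\in[n]^{(2q+1)}$. Such a vertex has colour $x_0$ and *level* $\ell(t)$. Join $(t,x)$ to $(t',y)$ when
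$$tt'\in E(Q),\qquad\ell(t)<\ell(t'),\qquad y_j=x_{j+1}\quad(-q\le j<q).$$

**Cycle vertices.** For every strictly increasing map $\theta:\Gamma\to[n]$, add a new copy $F_\theta$ of $F$. Give its copy of $z$ colour $\theta(w^z_0)$ and level $a(z)+1$. Join this vertex to the palette vertices
$$\big(t,(\theta(w^z_{j-1}))_{|j|\le q}\big)\quad\text{for }t\in Q_z\text{ with }\ell(t)\le a(z),$$
$$\big(t,(\theta(w^z_{j+1}))_{|j|\le q}\big)\quad\text{for }t\in Q_z\text{ with }\ell(t)>q-b(z).$$
The levels of these palette neighbours are exactly the elements of $[q]\setminus L(z)$.

Since $a(z)+1\le q-b(z)$, the construction has the following property.

> **(P)** Every neighbour of a palette vertex $(t,x)$ either has lower level and colour $x_{-1}$, or has higher level and colour $x_1$.

Each $F_\theta$ is properly coloured, so (P) shows that the whole colouring is proper.

**Lemma 8.** $\chi(G_0)>q$.

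*Proof.* Suppose $\psi$ is a proper $q$-colouring. By the choice of $n$, there is a set $S$ of size $|\Gamma|$ such that $\psi(t,x)$ depends only on $t$ for $x\in S^{(2q+1)}$. Since $|S|\ge2q+2$, this defines a proper $q$-colouring of $Q$. After renaming colours, it equals $\ell$.

Let $\theta$ be the increasing bijection from $\Gamma$ to $S$. The copy of $z$ in $F_\theta$ has a neighbour with each $\psi$-value outside $L(z)$. Hence $\psi$ colours $F_\theta$ from the lists $L$, contradicting Lemma 7. ∎

### 3.3 Removing short cycles

The next lemma is standard, and we include its proof. Hypergraphs may have repeated edges. A *lift* of an edge $e$ of a hypergraph $H$ is a set $\{(v,i_v):v\in e\}\subseteq V(H)\times[N]$, labelled by $e$.

**Lemma 9.** Let $H$ be a finite hypergraph and let $q,g\ge2$. For some $N$ there is a finite hypergraph $H'$ on $V(H)\times[N]$, whose edges are lifts of edges of $H$, such that:

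1. the vertex–edge incidence graph of $H'$ has no cycle of length at most $2g$;
2. for every $\psi':V(H')\to[q]$, there is $\psi:V(H)\to[q]$ such that every edge of $H$ has a lift in $H'$ all of whose vertices satisfy $\psi'(v,i)=\psi(v)$.

*Proof.* Let $N\to\infty$ and put $M=\lceil N^{1+1/(2g)}\rceil$. For each edge of $H$, choose $M$ lifts independently and uniformly at random.

A random lift contains two specified distinct vertices with probability at most $N^{-2}$. The expected number of incidence cycles of length at most $2g$ is therefore
$$\sum_{j=2}^gO(M^jN^jN^{-2j})=O(\sqrt N).$$
By Markov's inequality, with probability $1-o(1)$ there are fewer than $N$ such cycles.

Given $\psi'$, let $\psi(v)$ be a most frequent value on $\{v\}\times[N]$. A random lift agrees with $\psi$ with probability at least $q^{-|V(H)|}$. By Chernoff's bound, a given edge has at most $N$ agreeing lifts with probability $e^{-\Omega(M)}$. There are only $e^{O(N)}$ choices of $\psi'$ and the edge. So, with probability $1-o(1)$, every edge has more than $N$ agreeing lifts for every $\psi'$.

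Choose an outcome with both properties, and delete one hyperedge from each short incidence cycle. ∎

Let $H$ be the following hypergraph on the palette vertices of $G_0$. Its edges are the edges of $G_0$ between palette vertices and, for each $\theta$, the set $e_\theta$ of palette neighbours of $F_\theta$. Each vertex of $e_\theta$ has exactly one neighbour in $F_\theta$, because the sets $Q_z$ are disjoint.

Apply Lemma 9 with $g=q$, and construct $G$ as follows. Its palette vertices are the vertices of $H'$. Each lift of a palette edge in $H'$ becomes an edge of $G$. For each lift of $e_\theta$ in $H'$, add a new copy of $F$, attached to that lift exactly as $F_\theta$ is attached to $e_\theta$.

All colours, levels and labels $(t,x)$ are inherited from $G_0$. Thus $G$ is properly coloured and satisfies (P).

### 3.4 Verification

**The chromatic number is $q+1$.** Suppose $G$ has a proper $q$-colouring. Apply Lemma 9(2) to its restriction to the palette. The resulting map $\psi$ properly colours the palette of $G_0$. It extends to each $F_\theta$ by copying the colouring of the cycle attached to an agreeing lift of $e_\theta$. This contradicts Lemma 8.

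Conversely, colour palette vertices by their levels, each copy of $z_i$ by $i$, and each copy of $z_*$ by $q+1$. This is proper, since $i\in L(z_i)$.

**The girth is $q$.** The copies of $F$ have length $q$. Any other cycle $C$ contains a palette vertex. At each palette vertex of $C$, the two edges of $C$ arise from different hyperedges of $H'$. So $C$ gives a non-backtracking closed walk of length at most $2|C|$ in the incidence graph. Such a walk contains a cycle, so $|C|>q$.

**Every induced rainbow path has at most $q$ vertices.** Let $P$ be such a path. By (P), levels are strictly monotone along every subpath of $P$ whose interior is nonempty and consists of palette vertices. In particular, if $P$ lies in the palette, it has at most $q$ vertices. Assume from now on that $P$ contains a cycle vertex.

We claim that the cycle vertices on $P$ are consecutive. Otherwise some subpath has copies of $z$ and $z'$ as its ends, and a nonempty interior in the palette. By monotonicity, this interior has at most $q$ vertices. It projects to a walk in $Q$ of length at most $q-1$ from $Q_z$ to $Q_{z'}$. Hence $z=z'$. But then the two ends have equal levels, contradicting monotonicity.

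The cycle vertices of $P$ therefore form an induced path $R$ in a single copy of $F$, associated with some $\theta$. The rest of $P$ consists of at most two palette paths, each leaving an end of $R$. Consider one that leaves a copy of $z$. By monotonicity and the definition of the edges, there are two possibilities.

- Its levels decrease. It then has at most $a(z)$ vertices, with successive colours $\theta(w^z_{-1}),\theta(w^z_{-2}),\dots$.
- Its levels increase. It then has at most $b(z)$ vertices, with successive colours $\theta(w^z_1),\theta(w^z_2),\dots$.

Replace each palette path by the corresponding initial part of a tail at $z$. This produces a walk in $F^+$ whose colours are the $\theta$-preimages of the colours of $P$. It is therefore a rainbow path. It is induced because $R$ is induced and the tails are pendant. By Lemma 7, it has at most $q$ vertices, and so does $P$.

This proves Theorem 1. ∎

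## 4. A logarithmic lower bound: proof of Theorem 3

In this section graphs are finite and colours are integers.

**Lemma 10.** Let $G$ be a coloured graph with $\lambda(G)\le s$. Suppose its vertices are linearly ordered so that the later neighbours of each vertex use at most $d$ colours. Then
$$\chi(G)\le\binom{2s+d-1}{d}.$$

*Proof.* Direct each edge towards its later end. Call it *rising* if the colour increases in this direction, and *falling* otherwise. A directed path of rising edges is rainbow, and any chord of it is also rising.

*Claim.* Let $X\subseteq V(G)$, $p\ge1$ and $i\ge0$. Suppose that:

- for each vertex of $X$, its rising out-neighbours in $X$ use at most $i$ colours;
- every induced directed path of rising edges in $G[X]$ has at most $p$ vertices.

Then the graph of rising edges on $X$ has chromatic number at most $\binom{p+i-1}{i}$.

We use induction on $p+i$. If $p=1$ or $i=0$, there are no rising edges. Otherwise, let $Y$ be the set of first vertices of such paths with exactly $p$ vertices. The hypotheses hold for $X\setminus Y$ with parameters $(p-1,i)$.

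Suppose $u\in Y$ has a rising out-neighbour in $X$, and let $c$ be the greatest colour of such a neighbour. No such neighbour $v$ of colour $c$ belongs to $Y$. Otherwise, take a $p$-vertex path as above starting at $v$. Its other vertices are later than $u$ and have colours greater than $c$, so they are not adjacent to $u$. Prepending $u$ gives a forbidden path on $p+1$ vertices.

Thus the hypotheses hold for $Y$ with parameters $(p,i-1)$. The claim follows from
$$\binom{p+i-2}{i}+\binom{p+i-2}{i-1}=\binom{p+i-1}{i}.$$

Reversing the order of the colours gives the same claim for falling edges.

Let $X_i$ be the set of vertices whose rising out-neighbours in $G$ use exactly $i$ colours. Their falling out-neighbours use at most $d-i$ colours. Colour each $G[X_i]$ by the product of the two colourings supplied by the claim. This gives
$$\chi(G)\le\sum_{i=0}^d\binom{s+i-1}{i}\binom{s+d-i-1}{d-i}=\binom{2s+d-1}{d}.$$
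The identity compares coefficients of $x^d$ in $(1-x)^{-s}(1-x)^{-s}=(1-x)^{-2s}$. ∎

*Proof of Theorem 3.* Put $B=\binom{3s-1}{s-1}$. We use induction on $r$. The case $r=2$ is trivial, so let $r\ge3$.

We construct a rooted spanning forest of $G$. Write $P_v$ for the forest path from a root to $v$. Initially all vertices are unclaimed. To *explore* a vertex $v$:

1. Claim as children of $v$ all its unclaimed neighbours whose colours do not occur on $P_v$.
2. Explore these children one at a time, finishing each exploration before starting the next.

Whenever no exploration is in progress and an unclaimed vertex remains, claim it as a new root and explore it.

Each $P_v$ is rainbow by construction. It is also induced. Indeed, suppose a vertex $v$ is adjacent to a proper ancestor $u$ other than its parent. When the exploration of $u$ began, $v$ was unclaimed and its colour did not occur on $P_u$. So $v$ would have become a child of $u$, a contradiction.

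It follows that the levels $L_j=\{v:|V(P_v)|=j\}$, for $1\le j\le s$, partition $V(G)$. Order each level by the times at which explorations begin.

Suppose $u,v\in L_j$ are adjacent, $v$ is later than $u$, and they have no common parent. Then $v$ was unclaimed when the exploration of $u$ began. For roots this is immediate. For $j>1$, the exploration of the parent of $u$ finishes before that of the parent of $v$ begins. Since $v$ did not become a child of $u$, its colour must be one of the $j-1$ colours on $P_u-u$.

The children of any one vertex induce a $K_{r-1}$-free graph. By induction, they can be partitioned into $B^{r-3}$ stable sets. Combining these partitions, split each $L_j$ into $B^{r-3}$ parts, none of which contains adjacent vertices with a common parent.

Within each part of $L_j$, the later neighbours of any vertex use at most $j-1$ colours. Lemma 10 now gives
$$\chi(G)\le B^{r-3}\sum_{j=1}^s\binom{2s+j-2}{j-1}=B^{r-2}.$$
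Finally, $B<2^{3s}$ gives the stated lower bound on $f_r(k)$. ∎

## 5. Remaining questions

For triangle-free graphs we have proved
$$\tfrac13\log_2k\le f_3(k)\le6k^{\log_54}.$$
We do not know whether $f_3(k)\ge k^{c}$ for some $c>0$. Our counterexamples use many more than $\chi(G)$ colours, as Conjectures A and B allow. We do not know whether Conjecture A holds when the colouring is required to be optimal.
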